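\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Stability for power law conductivities]{Lipschitz stability in the Calder\'on inverse problem for power law conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponential instability of the Calder\'on problem disappears when Ohm's law is replaced by a power law. For the equation $\nabla\cdot(\sigma|\nabla u|^{p-2}\nabla u)=0$ in a planar domain and every $p\neq2$, the Dirichlet--to--Neumann map determines a sufficiently smooth $\sigma$ with a Lipschitz estimate in a negative Sobolev norm. In the uniform norm the estimate is of H\"older type, with exponent tending to one as the a priori regularity grows. No smallness, analyticity or finite dimensionality is assumed. In dimension $n\ge3$ the same holds for $\sigma$ near a constant. Lower order powers in the conductivity, including an arbitrary linear part, are also recovered with H\"older stability. The proof uses solutions with a single critical point, which is moved across the domain.
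\end{abstract}

\maketitle

\section{Introduction}

Consider a smoothly bounded domain $\Omega\subset\subset\R^n$, $n\ge2$, and an isotropic quasilinear conductivity
\begin{equation}\label{law}
\gamma(x,\nabla u)=\sigma(x)|\nabla u|^{p-2}+\sum_{j=1}^J\sigma_j(x)|\nabla u|^{q_j-2},
\qquad p>q_1>\dots>q_J>1 .
\end{equation}
The exponents are known, and $J=0$ is the weighted $p$-Laplacian, $1<p<\infty$. The coefficients satisfy two a priori conditions:
\begin{enumerate}
\item[(H1)] $\|\log\sigma\|_{C^k(\overline\Omega)}\le M$, where $M$ is arbitrary if $n=2$, and $M\le M_0$ if $n\ge3$;
\item[(H2)] $\sigma_j\ge0$ and $\|\sigma_j\|_{C^1(\overline\Omega)}\le M'$, where $M'$ is arbitrary.
\end{enumerate}
The integer $k$ is specified below. The constant $M_0>0$ comes from the proofs and depends only on $\Omega$, $k$ and the exponents.

For real $f\in X=W^{1-1/p,p}(\p\Omega)$, the problem
\[
\nabla\cdot(\gamma(x,\nabla u)\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\p\Omega,
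\]
has exactly one solution in $W^{1,p}(\Omega)$, the minimizer of a strictly convex energy. The Dirichlet--to--Neumann map $\Lambda_\gamma:X\to X^*$ sends $f$ to the weakly defined current $\gamma(x,\nabla u)\p_\nu u|_{\p\Omega}$. We compare two such maps by
\[
\|\Lambda_\gamma-\Lambda_{\tilde\gamma}\|=\sup_{f\in X}\frac{\|\Lambda_\gamma f-\Lambda_{\tilde\gamma}f\|_{X^*}}{1+\|f\|_X^{p-1}} .
\]
When $J=0$ we write $\Lambda_\sigma$. By homogeneity, the distance is then the supremum of the numerator over the unit ball of $X$. For $p=2$ it is the usual operator norm.

The linear Calder\'on problem \cite{Ca80} is severely ill-posed. Alessandrini \cite{Al88} proved logarithmic stability, and Mandache \cite{Ma01} showed that no H\"older estimate holds, however large $k$ is. This is the basic limit on the resolution of electrical impedance tomography. For quasilinear conductivities that are analytic in $(u,\nabla u)$, uniqueness was proved by C\^arstea, Feizmohammadi, Kian, Krupchyk and Uhlmann \cite{CFKKU}. Their argument starts by solving the linear problem, so it inherits this instability. We ask whether the nonlinear problem is itself that unstable. Our first result shows that in the plane $p=2$ is the only exponent for which it is.

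Let $p\ne2$. Section~\ref{s3} attaches to $(n,p)$ a number $\kappa>1$, which for $n=2$ is
\[
\kappa=1+\frac{p+\sqrt{p^2+12(p-1)}}{6(p-1)} .
\]
Put $s_q=n+q(\kappa-1)$. Throughout, we fix integers $N\ge s_p+2n+12$ and $k\ge2N+3$. Functions on $\Omega$ are extended by zero when they are measured in $H^{-s}=H^{-s}(\R^n)$.

\begin{thm}\label{t1}
Let $n\ge2$, $1<p<\infty$ and $p\neq2$. There is $C=C(\Omega,p,k,M)$ such that all $\sigma,\tilde\sigma$ satisfying (H1) obey
\[
\|\sigma-\tilde\sigma\|_{H^{-s_p}}\le C\|\Lambda_\sigma-\Lambda_{\tilde\sigma}\|
\]
and
\[
\|\sigma-\tilde\sigma\|_{L^\infty(\Omega)}\le C\|\Lambda_\sigma-\Lambda_{\tilde\sigma}\|^{\theta},
\qquad \theta=\frac{k}{k+s_p+n/2}.
\]
\end{thm}

The mechanism is easiest to see at $\sigma=1$. To first order, a perturbation $h$ of the weight changes the energy of a solution $u$ by a multiple of $\int h|\nabla u|^p$. There is a $p$-harmonic saddle $U$, homogeneous of degree $\kappa$, whose only critical point is the origin. Its translates give a convolution of $h$ with $|\nabla U|^p$. When $p=2$ this kernel is a polynomial, which sees only finitely many moments of $h$. When $p\ne2$ it is singular at the critical point, and its Fourier transform decays only like $|\xi|^{-s_p}$. So the critical point acts as a probe inside the body. For variable weights we construct such a saddle at every point and show that it can be moved smoothly. This gives the following quantitative completeness property.

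\begin{prop}\label{prop}
Let $p\ne2$ and $1<q\le p$. There is $C$ such that for every $\sigma$ satisfying (H1) and every $h\in L^\infty(\Omega)$,
\begin{equation}\label{complete}
\|h\|_{H^{-s_q}}\le C\sup_u\Big|\int_\Omega h\,|\nabla u|^q\,dx\Big| .
\end{equation}
The supremum is taken over the weak solutions $u\in C^1(\overline\Omega)$ of
\begin{equation}\label{plap}
\nabla\cdot(\sigma|\nabla u|^{p-2}\nabla u)=0
\end{equation}
with $|\nabla u|\le1$.
\end{prop}

Since $q$ may differ from $p$, we can recover the whole law \eqref{law}.

\begin{thm}\label{t2}
Let $n\ge2$ and $p\ne2$. There are $C,\theta'>0$ such that all $\gamma,\tilde\gamma$ of the form \eqref{law} satisfying (H1) and (H2) obey
\[
\|\sigma-\tilde\sigma\|_{L^\infty(\Omega)}+\sum_{j=1}^J\|\sigma_j-\tilde\sigma_j\|_{L^\infty(\Omega)}
\le C\|\Lambda_\gamma-\Lambda_{\tilde\gamma}\|^{\theta'} .
\]
If (H2) is weakened to $0\le\sigma_j,\tilde\sigma_j\in L^\infty(\Omega)$, then $\Lambda_\gamma=\Lambda_{\tilde\gamma}$ still implies $\gamma=\tilde\gamma$.
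\end{thm}

With even exponents, smooth coefficients and a positive linear part, these are conductivities of the kind studied in \cite{CFKKU}. The simplest example is $\gamma=\sigma_1(x)+\sigma(x)|\nabla u|^2$. Here the linear conductivity $\sigma_1$ is H\"older stable in every dimension, with no smallness condition on it.

\begin{rem}
Theorem~\ref{t1} uses bounded voltages only, while Theorem~\ref{t2} uses large ones. For $n\ge3$ we have not removed the restriction $M\le M_0$ on the leading coefficient. The planar arguments that allow large $M$ are Lemma~\ref{planar}, Section~\ref{s43} and Appendix~\ref{appB}.
\end{rem}

We now turn to earlier work. Uniqueness for smooth linear conductivities is due to Sylvester and Uhlmann \cite{SU87} for $n\ge3$ and to Nachman \cite{Na96} for $n=2$. Lipschitz estimates hold in finite dimensional classes \cite{AV05}, and the general causes of instability are analyzed in \cite{KRS21}. The study of quasilinear conductivities goes back to Sun \cite{Su96}. Estimates of power type were obtained by Choulli \cite{Ch22} and Kian \cite{Ki23} when the unknown nonlinearity does not depend on $x$, so that it can be read off at the boundary.

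The inverse problem for \eqref{plap} was introduced by Salo and Zhong \cite{SZ12}, who determined $\sigma|_{\p\Omega}$. Brander, Kar and Salo \cite{BKS15} detected inclusions by means of a monotonicity inequality that we also use. The result closest to Theorem~\ref{t1} is the planar uniqueness theorem of C\^arstea and Feizmohammadi \cite{CF25}, obtained by linearizing at a solution without critical points. For rigidity and uniqueness in higher dimensions see \cite{CF25,LL26}, and also \cite{P26}. C\^arstea \cite{Car24} used asymptotics in the amplitude of the data to show that a prescribed $p$-Laplace term gives uniqueness for a matrix valued linear part. The proof of Theorem~\ref{t2} uses asymptotics of the same kind. To our knowledge, no interior estimate of power type was known for these equations in a class of finite smoothness.

The model saddles go back to Krol' \cite{Kr73}, Aronsson \cite{Ar89}, and Iwaniec and Manfredi \cite{IM89}. The passage from a linear estimate with loss of derivatives to a nonlinear one follows Stefanov and Uhlmann \cite{StU09}.

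Section~\ref{s2} deduces both theorems from Proposition~\ref{prop}. Section~\ref{s3} constructs the saddles, and Section~\ref{s4} proves the proposition. Two known planar facts are proved, in the form we need, in Appendices~\ref{appA} and~\ref{appB}.

\section{Proof of Theorems \ref{t1} and \ref{t2}. Reduction to the completeness estimate}\label{s2}

We need an interpolation inequality. If $h$ ranges over a bounded set in $C^m(\overline\Omega)$, then
\begin{equation}\label{interp}
\|h\|_{L^\infty(\Omega)}\le C\|h\|_{H^{-s}}^{m/(m+s+n/2)} .
\end{equation}
Indeed, test $h$ against a mollifier of width $r$, supported in an interior cone with vertex $x$, whose moments of orders $1,\dots,m$ about $x$ vanish. This gives $|h(x)|\le Cr^m+Cr^{-s-n/2}\|h\|_{H^{-s}}$, and we optimize in $r$.

\subsection{Proof of Theorem \ref{t1}}
Let
\[
\E_\sigma(f)=\frac1p\langle\Lambda_\sigma f,f\rangle=\min_{v|_{\p\Omega}=f}\frac1p\int_\Omega\sigma|\nabla v|^p,
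\qquad
\varepsilon=\sup_{\|f\|_X\le1}|\E_\sigma(f)-\E_{\tilde\sigma}(f)| .
\]
We prove the theorem with $\varepsilon$ in place of the larger quantity $\|\Lambda_\sigma-\Lambda_{\tilde\sigma}\|$.

Put $h=\tilde\sigma-\sigma$, and let $u,\tilde u$ be the two solutions with boundary value $f$. By the equation for $u$ and Young's inequality,
\[
\int\sigma|\nabla u|^p=\int\sigma|\nabla u|^{p-2}\nabla u\cdot\nabla\tilde u
\le\E_{\tilde\sigma}(f)+\frac{p-1}p\int\sigma\Big(\frac\sigma{\tilde\sigma}\Big)^{\frac1{p-1}}|\nabla u|^p .
\]
Also $p\,\E_{\tilde\sigma}(f)\le\int\tilde\sigma|\nabla u|^p$. These are the inequalities of \cite{BKS15}. Expanding in $h$ gives
\[
\Big|p\,\E_{\tilde\sigma}(f)-p\,\E_\sigma(f)-\int h|\nabla u|^p\Big|\le C\|h\|_{L^\infty}^2\int|\nabla u|^p .
\]
After subtracting constants, the solutions in \eqref{complete} have traces bounded in $X$. Proposition~\ref{prop} and \eqref{interp} therefore yield
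\[
\|h\|_{H^{-s_p}}\le C\varepsilon+C\|h\|_{H^{-s_p}}^{2\theta}.
\]
Since $2\theta>1$, there is $c_0>0$ such that $\|h\|_{H^{-s_p}}\le C\varepsilon$ whenever $\|h\|_{H^{-s_p}}\le c_0$. If $n\ge3$, this covers all pairs once $M_0$ is decreased.

If $n=2$, the remaining pairs have compact closure in $C^{k-1}(\overline\Omega)^2$, and $\sigma\ne\tilde\sigma$ on that closure. The quantity $\varepsilon$ is continuous there. It is positive by Lemma~\ref{unique}, because $\Lambda_\sigma$ is the derivative of $\E_\sigma$. Thus $\varepsilon$ is bounded below, and the Lipschitz estimate holds for these pairs too. The estimate in $L^\infty$ follows from \eqref{interp}. \qed

\subsection{Proof of Theorem \ref{t2}}
We may assume that $\eta=\|\Lambda_\gamma-\Lambda_{\tilde\gamma}\|\le1$. For $t\ge1$ set
\begin{align*}
\E^t(f)&=t^{-p}\int_0^t\langle\Lambda_\gamma(cf),f\rangle\,dc\\
&=\min_{v|_{\p\Omega}=f}\int_\Omega\Big(\frac\sigma p|\nabla v|^p+\sum_jt^{q_j-p}\frac{\sigma_j}{q_j}|\nabla v|^{q_j}\Big),
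\end{align*}
and define $\tilde\E^t$ likewise. Let $f$ range over a bounded set in $X$. Then $|\E^t(f)-\tilde\E^t(f)|\le C\eta$, and all the minimizers below are bounded in $W^{1,p}$. Letting $t\to\infty$ gives $\varepsilon\le C\eta$, hence $\|\sigma-\tilde\sigma\|_{L^\infty}\le C\eta^\theta$.

Suppose that $\sigma-\tilde\sigma$ and $\sigma_i-\tilde\sigma_i$, $i<j$, are $O(\eta^a)$ in $L^\infty$, where $0<a\le1$. Put $q=q_j$ and $h=\sigma_j-\tilde\sigma_j$. In the second functional, replace $\tilde\sigma$ and $\tilde\sigma_i$, $i<j$, by $\sigma$ and $\sigma_i$. Delete the terms of index greater than $j$ from both functionals. This changes the minima by $O(\eta^a+t^{q-p-\delta})$ for some $\delta>0$.

Let $u_t,\tilde u_t$ be the new minimizers. The difference of the new minima lies between
\[
\frac{t^{q-p}}q\int h|\nabla u_t|^q\quad\text{and}\quad\frac{t^{q-p}}q\int h|\nabla\tilde u_t|^q .
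\]
Both functions minimize $\int\sigma|\nabla v|^p$ up to $O(t^{q_1-p})$. By uniform convexity they are within $O(t^{-\delta})$ in $W^{1,p}$ of the solution $u$ of \eqref{plap}, after decreasing $\delta$. Consequently
\[
\Big|\int h|\nabla u|^q\Big|\le C(\eta^at^{p-q}+t^{-\delta}).
\]
Optimizing in $t$ and applying Proposition~\ref{prop} and \eqref{interp}, we bound $\|h\|_{L^\infty}$ by a positive power of $\eta$. This closes the induction. If $\eta=0$, each step gives $h=0$ without using \eqref{interp}, which proves the last assertion. \qed

\section{Solutions with a single critical point}\label{s3}

From now on $p\ne2$. Where $\nabla u\neq0$, equation \eqref{plap} reads
\begin{equation}\label{nondiv}
\mathcal N(b,u):=\Delta u+(p-2)\frac{D^2u\,\nabla u\cdot\nabla u}{|\nabla u|^2}+b\cdot\nabla u=0,\qquad b=\nabla\log\sigma .
\end{equation}
A $C^1$ function solving \eqref{plap} away from one point is a weak solution across that point, since its flux is bounded.

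\subsection{The model saddle}

\begin{lem}\label{model}
There are $\kappa>1$ and a function $U$, homogeneous of degree $\kappa$, which on $\R^n\setminus\{0\}$ is real analytic and satisfies $\nabla U\ne0$ and $\mathcal N(0,U)=0$. For each $q>0$, the Fourier transform of $K=|\nabla U|^q$ vanishes on no nonempty open set.
\end{lem}

\begin{proof}
\emph{The case $n=2$.} Let $\lambda\in(0,3)$ solve $\lambda^2+p\lambda=3(p-1)$, and set
\begin{equation}\label{G0}
G_0(e^{t+i\vartheta})=e^{\lambda t-i\vartheta}\big((\lambda+1)\cos2\vartheta+2i\sin2\vartheta\big).
\end{equation}
This is a multiple of $e^{\lambda t}(e^{i\vartheta}+\epsilon e^{-3i\vartheta})$, where $\epsilon=(\lambda-1)/(\lambda+3)$ satisfies $|\epsilon|<1/3$. Its argument therefore has positive $\vartheta$-derivative, and $G_0$ is an analytic diffeomorphism of $\C\setminus\{0\}$. Its inverse equals $\p_zU$ for a real solution $U$ of degree $\kappa=1+1/\lambda$, see \cite{Ar89,IM89}. This also follows from \eqref{beltrami} and \eqref{evol} below with $b=0$ and $g=0$.

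\emph{The angular equations.} In any dimension let $U=|x|^\kappa\phi(\vartheta)$, where $\vartheta$ is the angle with a fixed axis. Write $\kappa\phi=\rho\cos\psi$ and $\phi'=-\rho\sin\psi$ with $\rho>0$, so that $|\nabla U|=|x|^{\kappa-1}\rho$. Put $\ell=\rho'/\rho$ and $c=(\kappa-1)(p-2)+n-2$. The compatibility of the two formulas for $\phi$ and the $p$-Laplace equation are, respectively,
\begin{gather*}
\ell\cos\psi=(\psi'-\kappa)\sin\psi,\\
(\psi'-\kappa)\cos\psi+(p-1)\ell\sin\psi=c\cos\psi-(n-2)\cot\vartheta\sin\psi .
\end{gather*}
Equivalently,
\begin{equation}\label{ode}
\psi'=\kappa+\Gamma\cos\psi,\qquad \ell=\Gamma\sin\psi,\qquad
\Gamma=\frac{c\cos\psi-(n-2)\cot\vartheta\sin\psi}{1+(p-2)\sin^2\psi}.
\end{equation}

\emph{The case $n\ge3$.} Let $\kappa\ge1$. The first equation has the Briot--Bouquet form $\vartheta\psi'=-(n-2)\psi+(\kappa+c)\vartheta+\cdots$. It has a unique analytic solution with $\psi(0)=0$. This solution is odd, depends continuously on $\kappa$, and extends to $[0,\pi)$. It is positive on $(0,\pi)$ because $\kappa+c>0$.

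For $\kappa=1$ we have $\psi=\vartheta$. In general $\psi'\ge\kappa\min(1,p-1)-C$ on $[\pi/4,\pi/2]$. Hence $\psi(\pi/2)=\pi$ for some $\kappa>1$, and then $\psi(\pi-\vartheta)=2\pi-\psi(\vartheta)$ by symmetry. Define $\rho$ by the second equation in \eqref{ode}. The function $\phi=\rho\cos\psi/\kappa$ is analytic and even at both poles, so it is analytic on the sphere.

\emph{$K$ is not a polynomial.} Otherwise $\rho^q$ is a positive trigonometric polynomial. If it is constant, then $\Gamma\sin\psi=0$. As $\psi'=\kappa+c>0$ at the zeros of $\sin\psi$ in $(0,\pi)$, we get $\Gamma=0$ and $\psi'=\kappa$. Thus $c\cot\psi=(n-2)\cot\vartheta$. This is impossible for $n=2$ since $c\ne0$, and for $n\ge3$ since $\kappa>1$.

If $\rho^q$ is not constant, it has a nonreal zero $\vartheta_0$, which is a simple pole of the meromorphic function $\ell$. By \eqref{ode}, $T=\tan\psi$ satisfies
\[
\ell\,(1+(p-1)T^2)=cT-(n-2)T^2\cot\vartheta,\qquad T'=(1+T^2)(\kappa+\ell/T).
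\]
Continue $T$ towards $\vartheta_0$ as a root of the quadratic equation. It has a Puiseux expansion there, and $T^2\to-1/(p-1)$. In particular $(\vartheta-\vartheta_0)T'\to0$. But $1+T^2$ has a nonzero limit because $p\ne2$, so the differential equation gives $(\vartheta-\vartheta_0)T'$ a nonzero limit. This is a contradiction.

\emph{The Fourier transform.} For a Schwartz function $\varphi$, the function $Q\mapsto\int K(Qz)\varphi(z)\,dz$ is analytic on the connected group $SO(n)$. So if $\hat K$ vanishes on a ball, it vanishes on all rotations of a smaller ball. By homogeneity it is then supported at the origin, and $K$ is a polynomial.
\end{proof}

We say that $u\in C^1(B_R)$ is a \emph{saddle for $b$ in $B_R$} if $\nabla u\ne0$ and $\mathcal N(b,u)=0$ in $B_R\setminus\{0\}$, and if for some $\delta_0>0$,
\begin{equation}\label{saddle}
\p^\alpha(u-U)(z)=O(|z|^{\kappa+\delta_0-|\alpha|})\quad\text{as }z\to0,\qquad|\alpha|\le N+2 .
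\end{equation}
For a weight $\sigma$ on $\R^n$, a point $y$ and $Q\in SO(n)$, put
\[
b_{\sigma,y,Q}(z)=\nabla_z\log\sigma(y+Qz).
\]

\subsection{Saddles for arbitrary planar weights}

\begin{lem}\label{planar}
Let $0<\sigma\in C^{2N+2}(\R^2)$, $y\in\R^2$ and $R>0$.
\begin{enumerate}
\item[(i)] For some $Q\in SO(2)$ there is a saddle for $b_{\sigma,y,Q}$ in $B_R$.
\item[(ii)] Equation \eqref{plap} has a solution in $B_R(y)$ without critical points and with any prescribed nonzero gradient at $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $y=0$, identify $b=\nabla\log\sigma$ with $b_1+ib_2$, and put $a=(p-2)/(2p)$. Note that $2|a|<1$. In terms of $F=\p_zu$, equation \eqref{nondiv} is
\begin{equation}\label{beltrami}
F_{\bar z}=-a\big(\omega F_z+\overline{\omega F_z}\big)-\frac1{2p}\big(bF+\overline{bF}\big),\qquad\omega=\bar F/F .
\end{equation}
Conversely, a solution of \eqref{beltrami} has $F_{\bar z}$ real, and so equals $\p_zu$ for a real $u$. We use standard facts on quasiconformal maps from \cite{AIM09}.

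\emph{Existence.} We seek $F$ in the Bers--Nirenberg form $e^g\chi$. It suffices that, in $B_R$,
\begin{equation}\label{split}
\begin{aligned}
g_{\bar z}&=-a(\omega g_z+\overline{g_z})-(b+\bar b\omega)/(2p),\\
\chi_{\bar z}&=-a(\omega\chi_z+\bar\omega e^{\bar g-g}\,\overline{\chi_z}).
\end{aligned}
\end{equation}
Regard $\omega$ as a given element of the closed convex set $\{|\omega|\le1\}\subset L^2(B_R)$, and set both right hand sides equal to zero outside $B_R$. Look for $g$ and $\chi-z$ as Cauchy transforms of $L^r$ functions plus constants, with $g(0)=\chi(0)=0$. For $r>2$ close to $2$, the Beurling transform has norm less than $1/(2|a|)$ on $L^r$. The two equations are then solved in turn by Neumann series.

The solutions are bounded in $W^{1,r}(B_R)$ and depend continuously on $\omega$. The map $\chi$ is a principal solution up to an additive constant. It is therefore a quasiconformal homeomorphism of $\C$, and these maps form a normal family with homeomorphic limits. By dominated convergence, $\omega\mapsto\overline{e^g\chi}/(e^g\chi)$ is continuous and has relatively compact range in $L^2(B_R)$. Schauder's theorem gives a fixed point, hence a solution $F$ that vanishes only at $0$.

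Taking a nonzero constant in place of $\chi$ proves (ii). In both cases Schauder estimates show that $u$ is $C^{2N+2}$ where $F\ne0$.

\emph{Asymptotics.} We write $\delta$ for various positive constants. Near $\zeta=0$, the inverse $G=\chi^{-1}$ satisfies
\[
G_{\bar\zeta}=a\Big(\frac\zeta{\bar\zeta}\,G_\zeta+e^{(\bar g-g)\circ G}\,\frac{\bar\zeta}\zeta\,\overline{G_\zeta}\Big),
\qquad g\circ G=O(|\zeta|^\delta).
\]
Write $G(e^{t+i\vartheta})=e^{-i\vartheta}(H_1+iH_2)$ with $H=(H_1,H_2)$ real, and let $\mu(t)=\|H(t,\cdot)\|_{L^2(S^1)}$. By quasisymmetry, $|H|$ is comparable to $\mu(t)$ on $S_t=[t,t+1]\times S^1$. The $H^1$ and $C^\delta$ norms of $H$ on $S_t$ are $O(\mu(t))$. Moreover $C^{-1}e^{Ct}\le\mu(t)\le Ce^{t/C}$ for $t\le0$.

The equation for $G$ becomes
\begin{equation}\label{evol}
\p_tH=\mathcal AH+E,\qquad
\mathcal AH=\big((p-1)(\p_\vartheta H_2-H_1),\,-\p_\vartheta H_1-H_2\big),
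\end{equation}
with $\|E\|_{L^2(S_t)}\le Ce^{\delta t}\mu(t)$. The operator $\mathcal A$ is self-adjoint for the quadratic form $\int(H_1^2/(p-1)+H_2^2)\,d\vartheta$. Its eigenvalues $\Lambda$ solve
\[
(\Lambda+1)(\Lambda+p-1)=(p-1)m^2,\qquad m=0,1,2,\dots
\]
Each positive eigenvalue comes from a single $m\ge2$, and its eigenfunctions are
\begin{equation}\label{eig}
c\,\big((\Lambda+1)\cos m(\vartheta-\vartheta_0),\ m\sin m(\vartheta-\vartheta_0)\big),\qquad c>0 .
\end{equation}

Let $\Lambda\in(0,\infty)$ be the supremum of the $\beta$ with $\mu(t)=O(e^{\beta t})$ as $t\to-\infty$. Choose $\beta\in(\Lambda,\Lambda+\delta)$ so that $(\Lambda,\beta]$ contains no eigenvalue. Then $\|E\|_{L^2(S_t)}=O(e^{\beta t})$. In Duhamel's formula, integrate the components with eigenvalue at most $\Lambda$ from $-\infty$, and the others from a fixed time. Homogeneous terms with eigenvalue below $\Lambda$ are excluded by the definition of $\Lambda$. We obtain
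\[
H=e^{\Lambda t}H_*+O(e^{\beta t})\quad\text{in }L^2(S^1),\qquad \mathcal AH_*=\Lambda H_* ,
\]
and $H_*\ne0$, again by the definition of $\Lambda$.

Interpolation with the H\"older bound gives $e^{-\Lambda t}H-H_*=O(e^{\delta t})$ uniformly. By \eqref{eig}, $G$ has winding number $m-1$ on small circles. Since $G$ is a homeomorphism, $m=2$ and $\Lambda=\lambda$. Comparing with \eqref{G0}, we find
\[
G(\zeta)=ce^{-i\vartheta_0}G_0(e^{-i\vartheta_0}\zeta)\,(1+O(|\zeta|^\delta)).
\]
Rotate the variable, multiply $u$ by a constant, and normalize $u(0)=0$. Inverting the last relation then gives $\nabla u=\nabla U+O(|z|^{\kappa-1+\delta})$.

On a fixed annulus, the functions $r^{-\kappa}u(r\,\cdot)$ are bounded in $C^{1,\delta}$ as $r\to0$, and their gradients are bounded below. By Schauder estimates they are bounded in $C^{N+3}$. Interpolation proves \eqref{saddle}.
\end{proof}

\subsection{Moving the saddle}

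We identify $B_R\setminus\{0\}$ with the cylinder $\mathcal C_R=(-\infty,\log R)\times S^{n-1}$ through $t=\log|z|$. Sobolev spaces on $\mathcal C_R$ refer to the product metric.

\begin{lem}\label{move}
Let $n\ge2$, and suppose that $b_0\in C^{2N+1}(\R^n;\R^n)$ has a saddle $u_0$ in $B_{3R}$. Then there are $\delta\in(0,1)$ and a $C^\infty$ map $b\mapsto w_b\in H^N(\mathcal C_R)$, defined near $b_0$ in $C^N(\overline{B_R})$, such that $u_b=U+|z|^{\kappa+\delta}w_b$ satisfies
\[
\mathcal N(b,u_b)=0,\qquad|\nabla u_b|\ge c|z|^{\kappa-1}\qquad\text{in }B_R\setminus\{0\},
\]
and $u_{b_0}=u_0$.
\end{lem}

\begin{proof}
The linearization $L_0$ of $|z|^2\mathcal N(0,\cdot)$ at $U$ is a real elliptic operator on $\R\times S^{n-1}$ with coefficients independent of $t$. Its Fourier transform in $t$ is elliptic with parameter on the sphere. By analytic Fredholm theory it is invertible, except at finitely many points in each strip around the real axis. We can thus choose $0<\delta<\min(1,\delta_0)$ so that
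\[
L_\infty=e^{-(\kappa+\delta)t}L_0\,e^{(\kappa+\delta)t}:H^2(\R\times S^{n-1})\to L^2(\R\times S^{n-1})
\]
is an isomorphism; see \cite[Chapter 5]{KMR97}.

Put $w_0=|z|^{-\kappa-\delta}(u_0-U)\in H^N(\mathcal C_R)$, and define
\[
\mathcal F(b,w)=|z|^{2-\kappa-\delta}\,\mathcal N(b,U+|z|^{\kappa+\delta}w).
\]
Let $j^2w$ collect the cylindrical derivatives of $w$ of order at most two. The part of $\mathcal F$ without $b$ has the form $e^{-\delta t}\Phi(z/|z|,e^{\delta t}j^2w)$. Here $\Phi(\cdot,0)=0$, and $\Phi$ is smooth as long as the gradient does not vanish. The remaining part is linear in $b$, affine in $w$, and carries the factor $e^{(1-\delta)t}$. Since $H^{N-2}$ is an algebra, $\mathcal F$ is a $C^\infty$ map into $H^{N-2}(\mathcal C_R)$ near $(b_0,w_0)$.

We claim that $L=\p_w\mathcal F(b_0,w_0)$ is onto. Note that no boundary condition is imposed. The operator $L$ is defined and elliptic on $\mathcal C_{3R}$, and its coefficients tend to those of $L_\infty$ in $C^N$ as $t\to-\infty$. Patching an inverse on the end with local parametrices shows that its Dirichlet problem on $\mathcal C_{2R}$ is Fredholm. Hence $L:H^2(\mathcal C_{2R})\to L^2(\mathcal C_{2R})$ has closed range.

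A function orthogonal to this range, extended by zero, solves the adjoint equation in $\mathcal C_{3R}$. It vanishes by unique continuation. Now extend a given element of $H^{N-2}(\mathcal C_R)$ to $\mathcal C_{2R}$ and solve the equation there. Interior estimates on pieces of unit length put the solution in $H^N(\mathcal C_R)$, which proves the claim.

The lemma follows from the implicit function theorem, applied on the orthogonal complement of $\ker L$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{s4}

Write $s=s_q$, and suppose that the proposition is false. Then there are weights $\sigma^{(i)}$ with $\log\sigma^{(i)}$ bounded in $C^k$, and functions $h_i$ with $\|h_i\|_{H^{-s}}=1$, for which the supremum in \eqref{complete} tends to zero. If $n\ge3$, we may also take $\log\sigma^{(i)}\to0$ in $C^k$.

Extend $\log\sigma^{(i)}$ to $\R^n$, with support in a fixed ball, by a bounded linear operator. Along a subsequence,
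\[
\sigma^{(i)}\to\sigma\ \text{ in }C^{2N+2},\qquad h_i\rightharpoonup h\ \text{ in }H^{-s}.
\]
Here $\operatorname{supp}h\subset\overline\Omega$, and $\sigma=1$ if $n\ge3$. We show first that $h\ne0$, and then that $h=0$.

\subsection{An elliptic estimate}\label{s41}
Fix $y_0\in\R^n$ and $R$ with $\overline\Omega\subset B_{R/4}(y_0)$. For some $Q_0$, the field $b_{\sigma,y_0,Q_0}$ has a saddle in $B_{3R}$. For $n=2$ this is Lemma~\ref{planar}. For $n\ge3$ we take $Q_0=I$ and $U$ itself.

Let $\sigma'$ be near $\sigma$ in $C^{2N+2}$, and let $(y,Q)$ be near $(y_0,Q_0)$. With $b=b_{\sigma',y,Q}$, Lemma~\ref{move} gives solutions $u_{y,Q}(x)=u_b(Q^{-1}(x-y))$ for the weight $\sigma'$, with uniformly bounded gradients. For a cutoff $\varphi$ supported near $y_0$, define
\[
T_{\sigma'}f(y)=\varphi(y)\int f(x)\,|\nabla u_{y,Q}(x)|^q\,dx,\qquad\operatorname{supp}f\subset\overline\Omega .
\]
By our assumption,
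\begin{equation}\label{small}
\|T_{\sigma^{(i)}}h_i\|_{L^2}\to0 .
\end{equation}

The map $y\mapsto b_{\sigma',y,Q}\in C^N(\overline{B_R})$ is $C^N$, and its derivatives depend continuously on $\sigma'$. Lemma~\ref{move} and Sobolev embedding give
\[
|\nabla u_{y,Q}(y+z)|^q=K(Q^{-1}z)+r(y,z),\qquad
|\p_y^\alpha\p_z^\beta r|\le C|z|^{s-n+\delta-|\beta|},
\]
for $|\alpha|\le N$ and $|\beta|\le N-n-1$. Insert a cutoff in $z$ that is supported in $B_R$ and equals one on $B_{R/2}$. We obtain
\[
T_{\sigma'}=\varphi\,m_Q(D)+\mathcal R_{\sigma'},
\]
where $m_Q$ is a smooth classical symbol of order $-s$, with principal part $\hat K(-Q^{-1}\xi)$.

Consider the symbol of $\mathcal R_{\sigma'}$ and its $y$-derivatives up to order $N$. The region $|z|\sim2^{-j}$ contributes at most $C2^{-j(s+\delta)}\langle2^{-j}\xi\rangle^{-(N-n-1)}$ to them. Summing in $j$ gives $O(\langle\xi\rangle^{-s-\delta})$. The Fourier transform of the symbol in $y$ is thus $O(\langle\eta\rangle^{-N}\langle\xi\rangle^{-s-\delta})$. By the inequalities of Peetre and Young,
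\begin{equation}\label{rem}
\mathcal R_{\sigma'}:H^{m-s-\delta}\to H^m,\qquad0\le m\le N-n-1,
\end{equation}
is bounded, and it is norm continuous in $\sigma'$. In particular \eqref{small} implies that
\begin{equation}\label{Th}
T_\sigma h=0 .
\end{equation}

By Lemma~\ref{model} and compactness of the sphere, there are finitely many $Q$ near $Q_0$ such that the functions $\hat K(-Q^{-1}\xi)$ have no common zero $\xi\ne0$. Cover $\overline\Omega$ by finitely many of the sets $\{\varphi\ne0\}$, and take the least of the corresponding numbers $\delta$. The resulting finite system of operators $\varphi\,m_Q(D)$ is overdetermined elliptic near $\overline\Omega$.

A left parametrix and \eqref{rem} give, for $f$ supported in $\overline\Omega$,
\begin{equation}\label{ell}
\|f\|_{H^{m-s}}\le C\sum\|T_{\sigma'}f\|_{H^m}+C\|f\|_{H^{m-s-\delta}},\qquad0\le m\le N-n-1 .
\end{equation}
The constant is uniform for $\sigma'$ near $\sigma$, and the left side is finite whenever the right side is.

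Take $m=0$, $\sigma'=\sigma^{(i)}$ and $f=h_i$. Since $h_i\to h$ strongly in $H^{-s-\delta}$, \eqref{small} shows that $h\ne0$. Next, \eqref{Th} and repeated use of \eqref{ell} give $h\in H^{N-n-1-s}\subset C^{10}(\R^n)$.

\subsection{Proof of Proposition \ref{prop} in the case $n\ge3$}
Here $\sigma=1$, and \eqref{Th} holds with $Q=I$ near every $y_0\in\R^n$. It says that $\int h(y+z)K(z)\,dz=0$ for all $y$. Thus $\hat h(\xi)\hat K(-\xi)=0$ for $\xi\ne0$. Lemma~\ref{model} gives $h=0$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop} in the case $n=2$}\label{s43}
Let $B\supset\overline\Omega$ be an open disc centered at the origin. Call a solution $u\in C^{9,1/2}(\overline B)$ of \eqref{plap} \emph{regular} if it has no critical points in $\overline B$. For such $u$, consider the solutions for $\sigma^{(i)}$ with the same values on $\p B$. They converge to $u$ in $C^N$ near $\overline\Omega$, by the implicit function theorem and Schauder estimates. Therefore
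\begin{equation}\label{orth}
\int h|\nabla u|^q\,dx=0\qquad\text{for every regular }u .
\end{equation}

\emph{Step 1. Choice of a solution.} Let $x_0$ be a point of $\operatorname{supp}h$ of largest modulus, and let $B_0=\{|x|<|x_0|\}$. By Lemma~\ref{planar}(ii) there is a regular $u$ with $\nabla u(x_0)$ tangent to $\p B_0$. Put $\gamma=\sigma|\nabla u|^{p-2}$ and $e=\nabla u/|\nabla u|$. Then
\[
\nabla u\cdot\nabla\gamma=\gamma\,\big(b\cdot\nabla u+(p-2)D^2u\,e\cdot e\big).
\]
By local solvability and Runge approximation, the linearized equation has a solution $w$ in $\overline B$ with $\nabla w=0$ and $D^2w\,e\cdot e\ne0$ at $x_0$. An arbitrarily small change of $u|_{\p B}$ in the direction $w$ therefore arranges that
\begin{equation}\label{generic}
\nabla u\cdot\nabla\gamma\ne0\quad\text{at }x_0,
\end{equation}
while $\nabla u(x_0)$ stays as nearly tangent as we wish.

\emph{Step 2. A variation of the equation.} For $(t,f)$ near $(0,u|_{\p B})$, let $u_{t,f}$ be the solution near $u$ of
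\[
\nabla\cdot(\gamma_t\nabla u_{t,f})=0,\qquad
\gamma_t=\sigma|\nabla u_{t,f}|^{p-2}+th|\nabla u_{t,f}|^{q-2},\qquad u_{t,f}|_{\p B}=f .
\]
It depends smoothly on $(t,f)$ in $C^{9,1/2}$. Define its conjugate by $du^*_{t,f}=\gamma_t*du_{t,f}$, normalized to vanish at a fixed point of $\p B$. By \eqref{orth}, the energy
\[
\E(t,f)=\int_B\Big(\frac\sigma p|\nabla u_{t,f}|^p+\frac{th}q|\nabla u_{t,f}|^q\Big)
\]
satisfies $\p_t\E(0,f)=0$ for all these $f$. We differentiate this identity in $f$ at $u|_{\p B}$. From now on we drop $f$ from the notation and write a dot for $\p_t|_{t=0}$.

The first derivative says that the boundary flux is stationary in $t$. So $\dot u$ has zero Cauchy data on $\p B$, and unique continuation gives
\begin{equation}\label{outside}
\dot u=\dot u^*=0\quad\text{in }B\setminus B_0 .
\end{equation}
Let $A_t$ be the matrix of the equation linearized at $u_t$. The second derivative says that $\min\int_BA_t\nabla w\cdot\nabla w$, with any fixed boundary value, is stationary at $t=0$.

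Let $\p_1,\p_2$ be the commuting vector fields dual to $du,du^*$, and put $\eta=h|\nabla u|^{q-p}/\sigma$. Then $\dot\gamma/\gamma=\eta+(p-2)\p_1\dot u$. Differentiating $du_t^*=\gamma_t*du_t$ gives
\begin{equation}\label{conj}
\gamma^2\p_2\dot u=-\p_1\dot u^*,\qquad\p_2\dot u^*=\eta+(p-1)\p_1\dot u .
\end{equation}
The eigenvalues of $A_t$ are $\gamma_t$ and $(p-1)\sigma|\nabla u_t|^{p-2}+t(q-1)h|\nabla u_t|^{q-2}$. Hence $D_t=\det A_t$ satisfies
\begin{equation}\label{det}
D_0=(p-1)\gamma^2,\qquad\frac{\dot D}{D_0}=\frac{p+q-2}{p-1}\,\eta+2(p-2)\p_1\dot u .
\end{equation}

\emph{Step 3. The determinant is transported.} We have $u_{t,cf}=c\,u_{c^{q-p}t,f}$ for $c$ near $1$. The conjugates scale in the same way, with the factor $c^{p-1}$. Differentiation in $c$ shows that
\[
v_t=u_t+(q-p)t\,\p_tu_t,\qquad v_t^*=(p-1)u_t^*+(q-p)t\,\p_tu_t^*
\]
are a solution of $\nabla\cdot(A_t\nabla v)=0$ and its conjugate. In the local coordinates $(v_t,v_t^*)$, every function $w$ satisfies
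\[
A_t\nabla w\cdot\nabla w\,dx=\big((\p_{v_t}w)^2+D_t(\p_{v_t^*}w)^2\big)\,dv_t\wedge dv_t^* .
\]
Consider the vector field
\[
Z=(1+q-p)\,\dot u\,\p_1+\frac{q-1}{p-1}\,\dot u^*\p_2 .
\]
It is compactly supported in $B$, and $Zv_0=\dot v$, $Zv_0^*=\dot v^*$. Pull the quadratic form back by the flow of $-Z$ at time $t$. This leaves its minimum unchanged and freezes the coordinates up to $O(t^2)$. The stationarity in Step 2 becomes
\begin{equation}\label{squares}
\int_B(\dot D-ZD_0)\,(\p_2w)^2\,du\wedge du^*=0
\end{equation}
for all solutions of $(p-1)\p_1^2w+\p_2(\gamma^2\p_2w)=0$.

Every solution of the elliptic equation $(p-1)\p_1^2W+\p_2^2(\gamma^2W)=0$ in $\overline B$ equals $\p_2w$ for such a $w$. Indeed, that equation is the compatibility condition for
\[
\p_2V=\p_1W,\qquad(p-1)\p_1V=-\p_2(\gamma^2W),
\]
and we then integrate the closed form $dw=V\,du+W\,du^*$. Polarization of \eqref{squares} and Lemma~\ref{dense} give $\dot D=ZD_0$.

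\emph{Step 4. Unique continuation.} Combine $\dot D=ZD_0$ with \eqref{det}, and eliminate $\eta$ by \eqref{conj}. The result is the homogeneous system
\begin{equation}\label{system}
\gamma^2\p_2\dot u=-\p_1\dot u^*,\qquad
\frac{p+q-2}{p-1}\,\p_2\dot u^*=(q-p+2)\,\p_1\dot u+\frac{2Z\gamma}\gamma .
\end{equation}
Its last term is of order zero in $(\dot u,\dot u^*)$. The conormal of $\p B_0$ at $x_0$ is nearly parallel to $du^*$, so $\p B_0$ is noncharacteristic there.

If $q>p-2$ the system is elliptic, and if $q<p-2$ it is strictly hyperbolic. In both cases the noncharacteristic Cauchy problem in two variables has local uniqueness. Thus \eqref{outside} gives $\dot u=\dot u^*=0$ near $x_0$.

If $q=p-2$, the coefficient of $\dot u$ in $Z\gamma$ is $-\p_1\gamma$, which is nonzero at $x_0$ by \eqref{generic}. The second equation of \eqref{system} gives $\dot u=a_1\p_2\dot u^*+a_0\dot u^*$ with $a_1\ne0$. The first becomes
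\[
\p_1\dot u^*=-\gamma^2\p_2(a_1\p_2\dot u^*+a_0\dot u^*).
\]
This is a parabolic equation in one space variable, with time $\pm u$ and $C^2$ coefficients. If a solution of such an equation vanishes on an open set, it vanishes along the lines of constant time through that set \cite{SS87}. These lines cross $\p B_0$ transversally near $x_0$. So again $\dot u=\dot u^*=0$ near $x_0$.

In all cases \eqref{conj} gives $\eta=0$ near $x_0$. This contradicts $x_0\in\operatorname{supp}h$ and completes the proof. \qed

\appendix

\section{Products of solutions in the plane}\label{appA}

The next lemma comes from Bukhgeim's construction \cite{Bu08}; see also \cite{GT11}.

\begin{lem}\label{dense}
Let $P$ be a real second order elliptic operator with $C^6$ coefficients on a closed disc $\overline B$, and let $g\in C_c^4(B)$. If $\int gWW'=0$ for all solutions $W,W'\in C^2(\overline B)$ of $PW=0$, then $g=0$.
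\end{lem}

\begin{proof}
Extend the coefficients and pass to an isothermal coordinate $z$. Solving two Cauchy--Riemann equations, we find nonvanishing functions $\alpha,\beta$ such that $P(\alpha w)=0$ takes the form $\p(\beta\bar\p w)=Vw$. We cut off $V$ and $\beta^{-1}$ outside a neighborhood of $\overline B$.

Fix $z_0\in B$, and let $\Phi=(z-z_0)^2$ and $\Psi=\Phi+\bar\Phi$. For $f$ supported in a fixed disc and large real $|\tau|$, the Cauchy transforms satisfy
\begin{equation}\label{osc}
\|\p^{-1}(e^{i\tau\Psi}f)\|_{L^3}+\|\bar\p^{-1}(e^{i\tau\Psi}f)\|_{L^3}\le C|\tau|^{-5/6}\|f\|_{W^{1,3}} .
\end{equation}
To see this, recall that they map $L^{6/5}$ to $L^3$. Split $f=f_0+f_1$ by a cutoff at distance $|\tau|^{-1/2}$ from $z_0$. The inner part $f_0$ is $O(|\tau|^{-5/6})$ in $L^{6/5}$. For the outer part write
\[
i\tau e^{i\tau\Psi}f_1=\p(e^{i\tau\Psi}f_1/\Phi')-e^{i\tau\Psi}\p(f_1/\Phi'),
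\]
and note that $\|f_1/\Phi'\|_{L^3}+\|\p(f_1/\Phi')\|_{L^{6/5}}=O(|\tau|^{1/6})$. The bound for $\bar\p^{-1}$ follows by conjugation.

By \eqref{osc}, the equation
\[
r_\tau=\beta^{-1}e^{-i\tau\Psi}\,\p^{-1}\big(e^{i\tau\Psi}V(1+\bar\p^{-1}r_\tau)\big)
\]
has a solution with $\|r_\tau\|_{L^3}=O(|\tau|^{-5/6})$. Then $W_\tau=\alpha e^{i\tau\Phi}(1+\bar\p^{-1}r_\tau)$ solves $PW=0$ near $\overline B$, and so does $\overline{W_{-\tau}}$.

In $\int gW_\tau\overline{W_{-\tau}}$, the term with two remainders is $O(\tau^{-5/3})$. The same holds for the terms with one remainder, by transposing the Cauchy transform and using \eqref{osc}. By stationary phase, the main term is a nonzero multiple of $\tau^{-1}g(z_0)$, up to $o(\tau^{-1})$. Hence $g(z_0)=0$.
\end{proof}

\section{Uniqueness in the plane}\label{appB}

For $C^\infty$ weights the following is the theorem of C\^arstea and Feizmohammadi \cite{CF25}. Our compactness argument needs finite smoothness, so we include a proof along their lines.

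\begin{lem}\label{unique}
Let $n=2$ and $0<\sigma,\tilde\sigma\in C^1(\overline\Omega)$. If $\Lambda_\sigma=\Lambda_{\tilde\sigma}$, then $\sigma=\tilde\sigma$.
\end{lem}

\begin{proof}
Continuous weights with equal Dirichlet--to--Neumann maps agree on the boundary \cite{SZ12}. We may therefore extend both weights by one function to Lipschitz weights on a larger disc $B$. Their minimal energies on $B$ again agree.

Let $u,\tilde u$ be the solutions in $B$ with boundary value $x_1$. They are $C^{1,\alpha}$ up to the boundary. For a Lipschitz weight, a boundary value with a single maximum and a single minimum produces no interior critical points \cite[Theorem 5.1]{AS01}. Hopf's lemma excludes them at the two extrema on $\p B$.

We can thus linearize in $C^{1,\alpha}(\overline B)$. With $\gamma=\sigma|\nabla u|^{p-2}$ and $e=\nabla u/|\nabla u|$, the matrix $A=\gamma(I+(p-2)e\otimes e)$ has the same linear Dirichlet--to--Neumann map as its counterpart $\tilde A$. By \cite{ALP05}, two bounded, symmetric, uniformly positive conductivities on a disc with this property are related by $\tilde A=\Phi_*A$. Here $\Phi$ is a quasiconformal homeomorphism fixing $\p B$ pointwise.

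The function $u$ solves $\nabla\cdot(A\nabla u)=0$, with conjugate $(p-1)u^*$, where $du^*=\gamma*du$. Moreover $\det A=(p-1)\gamma^2$. Solutions, conjugates and determinants are preserved by push-forward, so
\[
u=\tilde u\circ\Phi,\qquad u^*=\tilde u^*\circ\Phi+\text{const},\qquad\gamma=\tilde\gamma\circ\Phi .
\]
Since $du^2+\gamma^{-2}(du^*)^2=|\nabla u|^2|dx|^2$, the map $\Phi$ is conformal, and hence is the identity. Thus $u=\tilde u$ and $\gamma=\tilde\gamma$, which gives $\sigma=\tilde\sigma$.
\end{proof}

\end{document}
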